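# Beyond one half: 4/7-maximin share allocations under cardinality constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible goods are divided into categories, and no agent may receive more than a prescribed number of goods from any category. For additive valuations, all previous maximin share guarantees in this model are at most 1/2 in the limit of many agents. We prove that every agent can be guaranteed 4/7 of her maximin share, for any number of agents and any categories and capacities. A (4/7 − ε)-approximation can be computed in polynomial time.

## 1. Introduction

There are $n$ agents with nonnegative additive valuations $v_i$ on a set $M$ of goods. The goods are partitioned into categories $C_c$ with capacities $q_c\ge1$, where $|C_c|\le nq_c$. A set is *independent* if it contains at most $q_c$ goods of each category $C_c$. These are *cardinality constraints*, or partition matroid constraints.

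An *allocation* is a partition $(A_1,\dots,A_n)$ of $M$ into independent sets. The *maximin share* (MMS) of agent $i$, a notion due to Budish [5], is
$$\mu_i=\max_{A}\ \min_{j}\ v_i(A_j),$$
where the maximum is over allocations. An allocation is *$\alpha$-MMS* if $v_i(A_i)\ge\alpha\mu_i$ for every $i$.

### Previous results

| Source | Guarantee |
|---|---|
| Biswas and Barman [3] | $1/3$ |
| Li and Vetta [12] | $11/30$ |
| Hummel and Hetland [10], polynomial time | $n/(2n-1)$ |
| Hummel and Hetland [10], existence | $\sqrt n/(2\sqrt n-1)$ |

Hummel [9] extended the existence bound $n/(2n-1)$ to hereditary set systems. In 2026, Kinoshita and Igarashi [11] extended it to categories with lower quotas. Better constants are known for a single category, namely $2/3$ [10, 11], and without constraints, namely $7/9$ [8]. To my knowledge, it has remained open whether any constant above $1/2$ can be guaranteed under general cardinality constraints.

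### New results

**Theorem 1.** Every instance with cardinality constraints has a $4/7$-MMS allocation.

**Theorem 2.** For rational valuations and any rational $\varepsilon>0$, a $(4/7-\varepsilon)$-MMS allocation can be computed in time polynomial in the input size and $1/\varepsilon$.

Theorem 1 improves the best existence bound for every $n\ge17$. Theorem 2 improves the best polynomial-time bound for every $n\ge5$. Both apply to the model of goods with copies [7], which is a special case. I do not claim that $4/7$ is optimal.

### Method

Step 3 below resembles an idea that Cookson and Shah [6] used for envy-freeness up to one good. They replace a constraint by a direct sum of simpler pieces that can still be completely allocated. They then solve the pieces in sequence, with cycle elimination in between. In particular, their *partition extraction* detaches a block from which each agent receives exactly one good.

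A restriction chosen without regard to the valuations can lower maximin shares. In our proof, the valuations determine the block to extract, and we apply our extraction to only some of the agents. The proof has three steps.

1. Run the lone divider method [1] until it finishes or gets stuck at a local optimum.
2. Show that, at such a local optimum, every remaining agent sees many bundles consisting of one large good, called a *seed*, and a valuable remainder.
3. Extract $t$ seeds as a new category of capacity one, and combine them with the worst goods of the original categories. This simpler instance satisfies $t$ agents, and removing it lowers no other agent's maximin share.

The capped weights in Step 2 are related to the proof that EFX implies $4/7$-MMS without constraints [2]. Step 3 uses a top trading cycle [13].

## 2. Preliminaries

Write $c(g)$ for the category of $g$, and write $S+g$ and $S-g$ for insertion and deletion. Functions on goods are extended additively to sets.

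**Padding.** Add worthless goods so that $|C_c|=nq_c$. An *$s$-fold set* has exactly $sq_c$ goods of each category, and a *bundle* is a 1-fold set. Any $s$ disjoint independent subsets of an $s$-fold set extend to a partition of it into bundles, by filling the free places category by category. We use this fact without further comment.

**Ordering** [4, 10]. Fix a strict order $\succ$ on each category. Permute each agent's values within each category so that $g\succ g'$ implies $v_i(g)\ge v_i(g')$. This preserves maximin shares.

An allocation for the permuted values converts back without loss. Go through each category from best to worst, and let the owner of each position pick her favourite remaining original good. The owner of the $a$-th position gets one of her $a$ best goods. We may therefore assume that the instance is ordered in this way.

**Scaling.** If $\mu_i=0$, replace $v_i$ by the all-ones valuation. Then scale so that every maximin share is 7. An agent *likes* a set if it is independent and has value at least 4 to her. Theorem 1 follows from the next statement, which we prove by induction on $n$.

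**Proposition 3.** In a padded, ordered instance with all $\mu_i\ge7$, there is an allocation in which every agent likes her bundle.

For a set $G$ of $t$ goods, $1\le t\le n$, let $L(G)$ consist of the $tq_c-|G\cap C_c|$ worst goods of $C_c\setminus G$, for each $c$. Then $G\cup L(G)$ is a $t$-fold set. A *reduction* consists of such a set $G$, together with $t$ agents and disjoint subsets of $G\cup L(G)$ that they respectively like. This generalizes the single-good reduction of [10].

**Lemma 4.** If $t<n$, removing $G\cup L(G)$ and any $t$ agents does not lower the maximin share of any remaining agent.

*Proof.* Choose $n-t$ bundles of her maximin partition that miss $G$. They contain $(n-t)q_c$ goods of $C_c\setminus G$. The goods that remain are the best $(n-t)q_c$ goods of $C_c\setminus G$. Substituting these in order lowers the value of no bundle. ∎

So if a reduction exists, Proposition 3 follows by induction. A single good liked by some agent gives a reduction. Hence we assume
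$$v_i(g)<4\quad\text{for all agents } i \text{ and goods } g. \tag{1}$$

We also need the envy-free matching lemma of [1], in the following form.

**Lemma 5.** Let a bipartite graph have sides $Y\ne\emptyset$ and $Z$, with $|Y|\ge|Z|$ and no isolated vertex in $Y$. Then some nonempty $S\subseteq Y$ has a perfect matching onto its neighbourhood. It can be found in polynomial time.

*Proof.* Take a maximum matching. If it covers $Y$, take $S=Y$. Otherwise, let $y\in Y$ be unmatched, and let $S$ consist of the other vertices of $Y$ reachable from $y$ by alternating paths. Every neighbour of $S+y$ is matched into $S$. Since $y$ has a neighbour, $S$ is nonempty. ∎

## 3. The lone divider stage

We maintain disjoint bundles $D_1,\dots,D_k$, assigned to $k$ agents who like them. The other $n-k$ agents are *active*, and no active agent likes any $D_i$. Initially $k=0$.

Let $R$ be the set of unassigned goods. Call a set *acceptable* if some active agent likes it.

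Suppose we have a partition of $R$ into acceptable bundles. Apply Lemma 5 with these bundles as $Y$ and the active agents as $Z$, and assign the matched bundles. This increases $k$ and preserves the invariant. If $k$ reaches $n$, we are done.

A *configuration* is a partition of $R$ into bundles, with one distinguished unacceptable bundle $P$. Let $p_c$ be the worst good of $P\cap C_c$. A good $g\in R\setminus P$ is an *upgrade* if $g\succ p_{c(g)}$, and is *low* otherwise. The bundles other than $P$ fall into two classes:

- $\mathcal V$ contains those with at most one upgrade. That upgrade, if present, is the bundle's *seed*.
- $\mathcal W$ contains those with at least two upgrades.

These notions are the same for all agents. A configuration is *stable* if it satisfies three conditions.

- **(S1)** If $U$ is the union of $s\ge1$ bundles other than $P$, and $g\in U$ is an upgrade, then $U-g+p_{c(g)}$ does not contain $s$ disjoint acceptable sets.
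- **(S2)** For no bundle $Q\ne P$ does $P\cup Q$ contain two disjoint acceptable sets.
- **(S3)** If $g$ is a low good of $Q\in\mathcal V$, and a bundle of $\mathcal W$ contains a good $g'\prec g$ of the same category, then $Q-g+g'$ is unacceptable.

Rank each category $1,2,\dots$ from worst to best, and consider the lexicographic potential
$$\bigl(\text{number of acceptable bundles},\ \text{total rank of }P,\ \text{total rank of the bundles in }\mathcal W\bigr).$$
Any violation of stability lets us increase this potential.

- For (S1), exchange $g$ and $p_{c(g)}$, and form $s$ acceptable bundles. The first coordinate does not fall, and the rank of $P$ rises.
- For (S2), form two acceptable bundles. The first coordinate rises.
- For (S3), exchange $g$ and $g'$. The first coordinate does not fall, $P$ and the two classes are unchanged, and the third coordinate rises.

Whenever the first coordinate rises, we choose $P$ afresh if an unacceptable bundle remains. Thus we either finish the allocation or reach a stable configuration. **It remains to show that a stable configuration yields a reduction.**

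## 4. The structure of a stable configuration

Fix an active agent, and write $v$ for her valuation. Define
$$b_c=v(p_c),\qquad B=\sum_c q_cb_c,\qquad z=\max_c b_c,\qquad u(g)=\max\{v(g)-b_{c(g)},0\}.$$
Let $c^*$ be a category with $b_{c^*}=z$, and write $C^*=C_{c^*}$ and $q^*=q_{c^*}$.

We have $B\le v(P)<4$, and $v(Q)\le B+u(Q)$ for every bundle $Q$. Condition (S1) with $s=1$ gives
$$v(Q)-u(g)<4\quad\text{for every }Q\in\mathcal V\cup\mathcal W\text{ and every upgrade }g\in Q. \tag{2}$$
Call $g$ *large* for the agent if $u(g)>3$. By (1), a large good satisfies $b_{c(g)}<1$.

The bundles $P,D_1,\dots,D_k$ are each worth less than 4, while $v(M)\ge7n$. We may therefore fix a bundle $Q^\circ\in\mathcal V\cup\mathcal W$ with $v(Q^\circ)>7$. It has an upgrade, because $B<4$. By (2), each of its upgrades has $u>v(Q^\circ)-4$. Three upgrades would give $v(Q^\circ)>3(v(Q^\circ)-4)$, that is, $v(Q^\circ)<6$. So **$Q^\circ$ has one or two upgrades, and they are large.**

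The next lemma says that no single good accounts for almost all of $B$.

**Lemma 6.** $B-z\ge1$. In particular, $z<3$.

*Proof.* Suppose that $r:=B-z<1$. If $q^*\ge2$, then $z\le r$, so
$$q^*\ge2\ \Longrightarrow\ B<2. \tag{3}$$
We will contradict (S1) by finding $s$ disjoint liked sets inside $s$ bundles while leaving an upgrade unused. We call that upgrade *spare*.

**Two anchors.** Let $x$ be an upgrade of $Q^\circ$, and put $K_1=\{x\}$. Define $y$ and $K_2$ as follows.

- *Type I:* $Q^\circ$ has a second upgrade $y$. Put $K_2=\{y\}$.
- *Type II:* $x$ is the only upgrade. Put $K_2=Q^\circ-x$. By (1), $B\ge v(K_2)>3$. Hence $z>2$, $q^*=1$ and $x\notin C^*$. Let $y$ be the good of $Q^\circ$ in $C^*$.

The *anchors* $K_1,K_2$ are disjoint, and each is worth more than 3. A set $S$ *completes* $K_a$ if $S\cup K_a$ contains a liked set.

Put $\bar u=v$ on $C^*$ and $\bar u=u$ elsewhere. In each bundle $Q\notin\{P,Q^\circ\}$ of the configuration, choose distinct goods $f_1,f_2$ in the categories of $x,y$ respectively. This is possible because $x$ and $y$ lie in one bundle.

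*Claim.* Let $S\subseteq Q$ satisfy $\bar u(S)\ge1$. Then $S$ completes $K_1$ if $f_1\notin S$ or $f_1$ is low. It completes $K_2$ if $f_2\notin S$.

If $f_1\notin S$, then $S+x$ is liked. If $f_1\in S$ is low, then $S-f_1+x$ is independent and has value at least $v(S)+u(x)>4$. Now suppose $f_2\notin S$. In Type I, $S+y$ is liked. In Type II, $S$ misses $C^*$, so $u(S)\ge1$. Insert the upgrades of $S$ into $K_2$, discarding a low good of the same category whenever necessary. The value rises by at least $u(S)$, which proves the claim.

Call a good *strong* if $\bar u(g)\ge1$. Since $f_1\ne f_2$, each strong good of $Q$ completes some anchor. Moreover, any two strong goods of $Q$ complete the two anchors in some order.

**A threshold in $C^*$.** Call a bundle *double* if it has two strong upgrades. Let $\theta$ be the largest value of a low good of $C^*$ lying in a double bundle. Denote such a good by $\ell$ and its bundle by $Q^\dagger$. If there is no such good, put $\theta=0$. In either case $\theta\le z$.

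We claim that $\theta<1$. Otherwise $z\ge1$, so $x\notin C^*$ and $\{x,\ell\}$ is liked. If $Q^\dagger=Q^\circ$, we are in Type I and $y$ is spare. If $Q^\dagger\ne Q^\circ$, one strong upgrade of $Q^\dagger$ completes $K_2$ and another is spare. Both cases contradict (S1).

**Weights.** Put $u'(g)=\max\{v(g)-\theta,0\}$ on $C^*$ and $u'=u$ elsewhere. Define
$$B'=B-q^*(z-\theta)\le r+\theta<2,\qquad h=5-B'>3,$$
$$w(g)=\min\{u'(g),2\}+\max\{u'(g)-h,0\}.$$
Then $w\le u'\le\bar u\le v$.

Every bundle of value at least 7 has weight at least 4. This is clear if two of its goods have $u'\ge2$. Otherwise, its $u'$-value is at least $7-B'=h+2$, and passing from $u'$ to $w$ loses at most $h-2$. The maximin partition therefore gives $w(M)\ge4n$.

The bundles $P,D_1,\dots,D_k$ have weight below 4. So some $Q\in\mathcal V\cup\mathcal W$ has $w(Q)>4$. Its goods of positive weight are upgrades or low goods of $C^*$. In a double bundle, only upgrades have positive weight.

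**Case 1: some $g\in Q$ has $u'(g)>h$.**

Then $u'(g)+\theta>5-r>4$. By (1), this forces $\theta>0$ and $g\notin C^*$. Thus $g$ is an upgrade, $\ell$ exists, and $\{g,\ell\}$ is liked. Also $Q\ne Q^\dagger$, since otherwise another upgrade of $Q$ would be spare.

We show that $Q$ contains a strong good $g'\ne g$. We have $w(g)=u'(g)-(3-B')$, so $v(Q)\ge w(Q)+3-B'>5$. By (2), any other upgrade of $Q$ is strong. If there is no other upgrade, then
$$B-B'\ \ge\ u'(Q-g)\ >\ 4-w(g)\ >\ 3-B'\ >\ 1 .$$
So $B>3$, and $q^*=1$ by (3). The single good of $Q\cap C^*$ is then strong.

Take $\{g,\ell\}$ as one liked set. There are three possibilities.

- If $Q=Q^\circ$, then $\{g\}$ is an anchor. One strong upgrade of $Q^\dagger$ completes the other anchor, and another is spare.
- If $Q^\dagger=Q^\circ$, we are in Type I. The good $g'$ completes one of $\{x\},\{y\}$, and the other is spare.
- If $Q,Q^\dagger,Q^\circ$ are distinct, then $g'$ completes an anchor. One strong upgrade of $Q^\dagger$ completes the other anchor, and another is spare.

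These contradict (S1) with $s=2$, $2$ and $3$ respectively.

**Case 2: every good of $Q$ has $u'\le h$.**

Now each good of $Q$ has weight at most 2, so at least three have positive weight. If $Q$ had at most one upgrade, two of these would lie in $C^*$. Then (3) would give $w(Q)\le2+B<4$. So $Q$ has at least two upgrades. Also $Q\ne Q^\circ$, because in Type I the bundle $Q^\circ$ is double and has only two goods of positive weight.

Let $g_1,g_2$ be the goods of $Q$ with the largest and second largest $u'$-values. We complete both anchors from $Q$ and leave a spare upgrade.

*(a) Suppose $u'(g_2)\ge1$.* Then $g_1,g_2$ complete the two anchors. If they were the only upgrades, $Q$ would be double and have only two goods of positive weight. So some other upgrade is spare.

*(b) Suppose $u'(g_1)\ge1>u'(g_2)$.* Choose a spare upgrade $e\ne g_1$, taking $e=f_1$ if possible. Since $u'(Q-g_1)>2$, the set $S=Q-g_1-e$ has $u'(S)>1$. If $g_1=f_2$, then $g_1$ completes $K_1$ and $S$ completes $K_2$. Otherwise, $g_1$ completes $K_2$ and $S$ completes $K_1$.

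*(c) Suppose $u'(g_1)<1$.* Choose a spare upgrade $e$, taking $e=f_1$ if possible. Then $u'(Q-e)>3$. List $Q-e$, with $f_2$ first if it is present. The shortest prefix of $u'$-value at least 1 has $u'$-value below 2. This prefix completes $K_1$, and the rest of the list completes $K_2$.

Each subcase contradicts (S1) with $s=2$. ∎

**Lemma 7.** Every $Q\in\mathcal W$ satisfies $u(Q)<2$. Moreover, more than $3k$ seeds are large for the agent.

*Proof.* We first show that $Q^\circ\in\mathcal V$. Suppose instead that it has two upgrades $x,y$. Put
$$\beta=v(Q^\circ)-u(x)-u(y),\qquad a_x=4-\beta-u(x),\qquad a_y=4-\beta-u(y).$$
By (2), $a_x$ and $a_y$ are positive. Also $a_x+a_y=8-\beta-v(Q^\circ)<1-\beta$.

Each low good $g\in Q^\circ$ has a deficit $b_{c(g)}-v(g)\in[0,z]$. By Lemma 6, these deficits sum to
$$B-\beta\ \ge\ z+1-\beta\ >\ z+a_x+a_y.$$
Take a minimal set $S$ of low goods of $Q^\circ$ with total deficit at least $a_x$. Its deficit is below $a_x+z$, so the set $S'$ of the other low goods has deficit above $a_y$.

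Pair the goods of $Q^\circ$ with those of $P$ within categories. Replacing $S+y$ in $Q^\circ$ by its partners gives value at least $\beta+u(x)+a_x=4$. Replacing $S'+x$ instead gives the complementary bundle in $P\cup Q^\circ$, also of value at least 4. This contradicts (S2).

So $Q^\circ\in\mathcal V$, and by (1) its low goods have total value above 3. Each low good is worth at most $z<3$, so $Q^\circ$ remains liked after losing any one of them. By (S3), every good in a bundle $Q\in\mathcal W$ ranks above all low goods of $Q^\circ$ in its category. Therefore
$$v(Q)-u(Q)=\sum_{g\in Q}\min\{v(g),b_{c(g)}\}>3 .$$
Together with (2), this gives $u(Q-g)<1$ for each upgrade $g\in Q$. Since $Q$ has two upgrades, $u(Q)<2$.

Finally, let $\rho$ be the number of large seeds. Their bundles are worth less than 8. All other bundles in $\mathcal V\cup\mathcal W$ are worth less than 7, and $P,D_1,\dots,D_k$ are worth less than 4. Hence $7n\le v(M)<7n+\rho-3k$. ∎

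## 5. Extracting the seeds

Join each active agent to the seeds that are large for her. There are fewer seeds than active agents, and by Lemma 7 every active agent has a neighbour. Lemma 5 gives a set $X$ of $t\ge1$ active agents and a set $G$ of $t$ seeds such that:

- $X$ is matched to $G$, with each agent holding a seed that is large for her;
- every seed that is large for a member of $X$ belongs to $G$.

Put $L=L(G)$. We will satisfy the agents of $X$ from $G\cup L$, which gives the required reduction. The set $L$ may contain goods of $D_1,\dots,D_k$. This is harmless, because the reduction discards those assignments and serves all agents outside $X$ by induction.

The $t$ bundles with seeds in $G$ contain exactly $|L\cap C_c|$ low goods of category $c$. Hence every good of $L\cap C_c$ ranks below $p_c$, and is worth at most $b_c$ to any active agent.

Add $|G\cap C_c|$ worthless dummies to $L$ in each category $c$, obtaining a $t$-fold set $\widehat L$. We now allocate the direct sum of two pieces. Each agent of $X$ takes one seed from $G$ and one bundle from $\widehat L$.

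For an independent $S\subseteq\widehat L$, say that $(x,S)$ *satisfies* an agent if $S+x$ contains a set she likes. To make $S+x$ independent, it suffices to drop one good of $S$ worth at most $b_{c(x)}$. Therefore
$$x\text{ is large for her and }v(S)\ge1\quad\Longrightarrow\quad(x,S)\text{ satisfies her}. \tag{4}$$

Agents of $X$ will depart with pairs that satisfy them. Call the other agents of $X$ *waiting*, and call the unassigned part of $\widehat L$ the *pool*. We maintain two invariants:

- each waiting agent holds a seed that is large for her;
- each waiting agent values each departed bundle of $\widehat L$ below 1.

A seed $x$ *works* for a waiting agent if it is large for her, it is held by some waiting agent, and the pool can be partitioned into bundles $S$ such that every $(x,S)$ satisfies her.

**Lemma 8.** For every waiting agent, some seed works.

*Proof.* Suppose no seed works for some waiting agent, and use the notation of Section 4 for her. We show that $v(M)<7n$.

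**Consequences of failure.** Let $d$ agents have departed, and let the pool contain $\sigma$ goods of value at least 1. By (4), each such good satisfies her together with any large seed. Her own seed does not work, so
$$J:=t-d-\sigma\ge1.$$

Call the other goods of the pool *small*. Let $H$ contain the $Jq_c$ most valuable small goods of each category, or all of them if there are fewer. Let $\lambda_c$ be the value of the $(Jq_c)$-th most valuable small good of category $c$, or 0 if there is none. Then $\lambda_c\le b_c$. Put $\Lambda=\sum_cq_c\lambda_c$.

A large seed held by a waiting agent works as soon as $J$ disjoint independent subsets of $H$ each satisfy her together with that seed. This has two consequences.

First, $v(H)<2J$. To see this, cut each $H\cap C_c$ into $q_c$ blocks of at most $J$ goods. Deal the blocks in turn to $J$ sets, at most one good of each block per set, giving better goods to currently poorer sets as in [3]. The sets are independent, and their values stay within 1 of each other. If $v(H)\ge2J$, each is worth at least 1, and her own seed works by (4).

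Second, $H$ contains $J$ disjoint independent sets that each have $q_c$ goods of value at least $\lambda_c$ in every category with $\lambda_c>0$. Adding a seed $x$ to such a set, and dropping one good if necessary, gives value at least
$$\varphi(x):=v(x)+\Lambda-\lambda_{c(x)} .$$
So $\varphi(x)<4$ for every large seed held by a waiting agent. Her own seed has $v(x)-\lambda_{c(x)}\ge u(x)>3$, so $\Lambda<1$. By (1), $\varphi(x)<5$ for every $x\in G$.

Put $\psi(x)=\varphi(x)-1$ for the $d$ departed seeds, and $\psi(x)=\varphi(x)$ for the others. For $x\in G$ we then have
$$\psi(x)<5\ \text{ always},\qquad \psi(x)<4\ \text{ if $x$ is large},\qquad \psi(x)\le3+\Lambda+b_{c(x)}-\lambda_{c(x)}\ \text{ otherwise}. \tag{5}$$

**The value of $G\cup L$.** Let $\tau$ be the number of goods in $L$ worth more than 2. They all lie in the pool. If $\tau>0$, then $z>2$. Since $B<4$, in that case $q^*=1$ and all these goods lie in $C^*$.

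As $G\cup L$ is a $t$-fold set,
$$v(G\cup L)=\sum_{x\in G}\varphi(x)+\sum_{g\in L}\bigl(v(g)-\lambda_{c(g)}\bigr).$$
The contributions to the last sum are bounded as follows:

- the departed bundles contribute at most $d$;
- the goods of $H$ contribute less than $2J$;
- the other small goods contribute at most 0;
- the remaining $\sigma$ goods contribute at most $2(\sigma-\tau)+\tau(z-\lambda_{c^*})$.

Using $t=d+J+\sigma$, we obtain
$$v(G\cup L)<\sum_{x\in G}\psi(x)+2(t-\tau)+\tau(z-\lambda_{c^*}). \tag{6}$$

Let $k'\le k$ be the number of bundles $D_i$ with $u(D_i)>3$. By Lemma 7 and the choice of $G$, there is a set $G_1\subseteq G$ of $k'$ large seeds.

There is also a set $G_2\subseteq G\setminus(G_1\cup C^*)$ of $\tau$ seeds. To verify this, assume $\tau>0$, so that $z>2$ and $q^*=1$. No large seed lies in $C^*$, so $G_1\subseteq G\setminus C^*$. Each of the $k'$ bundles has $v(D_i)-u(D_i)<1$, so its good in $C^*$ is worth less than 1. The set $L\cap C^*$ consists of the $|G\setminus C^*|\ge k'$ worst goods of $C^*\setminus G$. It therefore contains at least $k'$ goods worth less than 1. Hence $\tau\le|G\setminus C^*|-k'$, as required.

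In (6), charge $z-\lambda_{c^*}$ to each seed of $G_2$ and charge 2 to every other seed. By (5), the sum of $\psi(x)$ and its charge is:

- below 6 if $x\in G_1$;
- below 7 if $x\notin G_1\cup G_2$;
- below $4+z<7$ if $x\in G_2$ is large, by Lemma 6;
- at most $3+\Lambda+(b_{c(x)}-\lambda_{c(x)})+(z-\lambda_{c^*})\le3+B<7$ if $x\in G_2$ is not large, since $c(x)\ne c^*$.

Consequently
$$v(G\cup L)<7t-k'. \tag{7}$$

**The value of the other goods.** The set $T=M\setminus(G\cup L)$ is an $(n-t)$-fold set, and low goods have $u=0$. Hence
$$v(T)\le(n-t)B+u(M\setminus G)=\sum_Q\bigl(B+u(Q)\bigr).$$
The sum runs over $D_1,\dots,D_k$ and the bundles of the configuration that miss $G$, which are $n-t$ bundles in all.

The term for $P$ equals $v(P)<4$. A bundle of $\mathcal W$ contributes less than 6, by Lemma 7. A bundle of $\mathcal V$ that misses $G$ has no large seed, so it contributes less than 7. Finally, $k'$ of the bundles $D_i$ contribute less than 8, and the others contribute less than 7.

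Thus $v(T)\le7(n-t)+k'$. Adding (7) gives $v(M)<7n$, a contradiction. ∎

**Completing the reduction.** Let each waiting agent point to the holder of a seed that works for her. Pass the seeds along a directed cycle, which may be a loop. Every waiting agent still holds a seed that is large for her, and some agent $j$ now holds a seed that works for her.

Take $j$'s partition of the pool. Join a bundle $S$ to a waiting agent if $S$, together with her current seed, satisfies her. Every bundle is joined to $j$. Apply Lemma 5 with the bundles as $Y$, and let the matched agents depart with their seeds and bundles. No remaining waiting agent is joined to a newly departed bundle, so by (4) she values it below 1. Both invariants are preserved.

Repeat until all of $X$ has departed. After deleting the dummies, these $t$ agents have disjoint liked subsets of $G\cup L(G)$. This is a reduction, which proves Proposition 3 and Theorem 1. ∎

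## 6. Polynomial time

Delete empty categories and assume $q_c\le|C_c|$. Padding then increases the number of goods by a factor of at most $n$.

We first give a polynomial-time procedure that, for arbitrarily scaled valuations, either gives every agent value at least 4 or names an agent with maximin share below 7.

Sections 4 and 5 use the hypothesis $\mu\ge7$ only through the inequalities $v(M)\ge7n$ and $w(M)\ge4n$. Both can be checked directly, and if one fails we name that agent. By Lemma 4, her maximin share was also below 7 before any earlier reductions.

Conditions (S3) and (S1) with $s=1$ can be checked exhaustively. Every other use of stability in Lemmas 6 and 7 constructs an explicit violation involving $P$ and at most three other bundles. Following those proofs for each active agent therefore yields, in polynomial time, one of three outcomes:

- a move that increases the potential;
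- an agent with maximin share below 7;
- the conclusions of both lemmas for all active agents.

The potential takes polynomially many values, and $k$ rises at most $n$ times, so the first stage takes polynomial time. Section 5 uses stability only through the conclusions of the two lemmas. The proof of Lemma 8 gives explicit candidate partitions and shows that one of them succeeds. There are at most $n$ reductions, so the whole procedure takes polynomial time.

It remains to choose the scaling. We have $\mu_i>0$ exactly when agent $i$ values at least $n$ goods positively. In that case, $\mu_i$ is at least her smallest positive value. Agents with $\mu_i=0$ are handled as in Section 2.

Assume $\varepsilon<1$, and start with the guesses $\gamma_i=v_i(M)/n\ge\mu_i$. Run the procedure on the valuations $7v_i/\gamma_i$. If it names agent $j$, then $\gamma_j>\mu_j$. In that case replace $\gamma_j$ by $(1-\varepsilon)\gamma_j$ and restart.

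The inequalities $\gamma_i\ge(1-\varepsilon)\mu_i$ hold throughout, so the number of restarts is polynomial in the input size and $1/\varepsilon$. The final allocation gives agent $i$ at least $\frac47\gamma_i\ge(\frac47-\varepsilon)\mu_i$. This proves Theorem 2. ∎
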